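# COUNTING SELF-DUAL ARTIN REPRESENTATIONS WITH SOLVABLE IMAGE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Rohrlich asked whether the self-dual Artin representations of a fixed dimension have density zero when ordered by conductor. Over $\mathbb Q$ this was known in dimension at most 3. We settle the question for representations with solvable image in every dimension, over $\mathbb Q$ and over imaginary quadratic fields. More precisely, any number field has $O(X^{2-\delta})$ such self-dual representations of given dimension and conductor at most $X$.

## 1. Introduction

This paper is concerned with the frequency of self-duality among Artin representations. Let $k_0$ be a number field. For an Artin representation $\rho$ of $k_0$ write $q(\rho)$ for the absolute norm of its conductor, and put

$$Z(k_0,n;X):=|\{\rho \mid \dim\rho=n,\ q(\rho)\le X\}|,$$

counting up to isomorphism. This number is finite [3]. A superscript "sd" restricts the count to self-dual representations, and a subscript "sol" to those with solvable image. Rohrlich raised the following problem.

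**Question 1.1.** [15] *Is $Z^{\rm sd}(k_0,n;X)=o(Z(k_0,n;X))$ as $X\to\infty$?*

Our main result is Theorem 7.3. It states that for all $k_0$ and $n$ there is $\delta>0$ with

$$Z^{\rm sd}_{\rm sol}(k_0,n;X)\ll X^{2-\delta}.$$

Consequently, if $k_0$ is $\mathbb Q$ or imaginary quadratic, the self-dual representations have density zero among those with solvable image, in every dimension and with a power saving (Corollary 7.4). We do not treat non-solvable images, for which Question 1.1 remains open.

Infinitely many images occur in each dimension $n\geq2$. We reduce to finitely many projective groups over a varying base field, and bound the solutions of the resulting embedding problems one abelian layer at a time. This way of counting is due to Klüners and Malle [9] for central layers and to Alberts [1] for solvable groups. We estimate each layer by Tsimerman's Brauer–Siegel theorem for tori [17]. The main work is a group theoretic comparison of these estimates with the conductor (Section 4).

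The comparison succeeds except for two families of groups, in dimensions 4 and 8, which are handled in Section 6. Only there do we use the zero-free half-plane for Dedekind zeta functions obtained in recent preprints (Theorem 2.2(c)).

Over $\mathbb Q$, Rohrlich [15] answered his question for $n\le2$, and for $n=3$ assuming Malle's conjecture. Karnataki [8] removed that assumption. Leshin [11] bounded the number of solvable three-dimensional representations of prime power conductor. To our knowledge the solvable case was open for every $n\ge4$.

## 2. Notation and auxiliary results

This section collects the arithmetic tools. For a number field $k$ we write $G_k$ for its absolute Galois group, $d_k$ for its absolute discriminant and $\mathcal N$ for the absolute norm. All fields have bounded degree, and all discriminants and norms of ideals that occur are $X^{O(1)}$. Implied constants may depend on these bounds and on the finite groups involved. We write $A\lesssim B$ if $A\ll_\epsilon X^\epsilon B$ for all $\epsilon>0$. Thus a bounded number of choices at each ramified prime costs a factor $\lesssim1$.

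A prime is *small* if its residue characteristic is at most a constant, chosen larger than the orders of the groups in question. Small primes contribute bounded factors to the conductor of a representation with bounded image.

Let $G$ be a finite group. By a *character* we mean a non-negative rational combination of irreducible characters. For a character $\Theta$ and $g\in G$ let

$$a_\Theta(g):=\Theta(1)-\langle\Theta|_{\langle g\rangle},1\rangle$$

be the codimension of the fixed space. For a permutation character this is the index ${\rm ind}(g)$. The *type* of a homomorphism $\phi:G_k\to G$ is the family of conjugacy classes of its inertia groups $\langle g_{\mathfrak p}\rangle$ at the primes which are not small. Up to bounded factors,

$$Q(\Theta):=d_k^{\Theta(1)}\prod_{\mathfrak p}\mathcal N\mathfrak p^{\,a_\Theta(g_{\mathfrak p})}$$

is the conductor of ${\rm Ind}_k^{\mathbb Q}(\Theta\circ\phi)$.

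We say that a character $\Psi$ *covers* a finite $G$-module $V$ if, for some $\mu\geq 1$, the module $V^\mu$ embeds in $\Lambda\otimes\mathbb Q/\mathbb Z$ for a $\mathbb ZG$-lattice $\Lambda$ with character $\mu\Psi$.

**Lemma 2.1.** *Let $\Psi$ cover $V$ and let $\phi:G_k\to G$ be unramified outside $S$, where $\prod_{\mathfrak p\in S}\mathcal N\mathfrak p\le X^{O(1)}$. Then $|H^1(G_{k,S},V)|\lesssim Q(\Psi)^{1/2}$.*

*Proof.* We may take $\mu=1$. After enlarging $S$ and inducing, we may also take $k=\mathbb Q$. Let $L$ be the field cut out by $\phi$, with group $\Gamma$, and put $A={\rm Hom}(\Lambda,{\rm Cl}_L)$. Restriction to $L$ gives

$$|H^1(G_{\mathbb Q,S},V)|\lesssim|{\rm Hom}_\Gamma({\rm Cl}_L,V)|\le|A_\Gamma|\le|A^\Gamma|\,|\hat H^{-1}(\Gamma,A)|.$$

Apply ${\rm Hom}(\Lambda,-)$ to the exact sequence $1\to\mathcal O_L^\times\to U_L\to C_L\to{\rm Cl}_L\to1$ of units, unit idèles and idèle classes. The first term has bounded Tate cohomology, and so has the third by Tate–Nakayama. The second contributes a bounded factor for each ramified place. Hence $|\hat H^{-1}(\Gamma,A)|\lesssim1$.

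Let $T$ be the torus with character lattice $\Lambda$, class number $h_T$ and regulator $R_T$. By [17], Thm. 4.7 and §5, we have $|A^\Gamma|\lesssim h_T$ and $h_TR_T\lesssim Q(\Psi)^{1/2}$. Finally $R_T\gg1$, since non-torsion units of bounded degree have height bounded below. □

Write $h_\ell(k)=|{\rm Cl}_k[\ell]|$, and $h_\ell(L/K)=h_\ell(L)/h_\ell(K)$ when $\ell\nmid[L:K]$. In that case the permutation module of $L/K$ over $\mathbb F_\ell$ is $\mathbb F_\ell\oplus V$, and $|H^1(G_{K,S},V)|\lesssim h_\ell(L/K)$. We need three further results.

**Theorem 2.2.**

(a) ([4]) *We have $h_2(k)\ll d_k^{1/2-\delta}$, where $\delta>0$ depends only on $[k:\mathbb Q]$.*

(b) ([10], Cor. 3.2) *The sum of $h_3(E/k)$ over the quadratic extensions with $\mathcal N(d_{E/k})\le Y$ is $\ll_\epsilon d_k^{1+\epsilon}h_2(k)^{2/3}Y$. In particular it is $\lesssim d_k^{4/3}Y$.*

(c) (Cureton–Thorner, building on [14]; see [12], [6]) *There is $\beta<1$ such that no Dedekind zeta function has a zero with real part greater than $\beta$.*

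By (c) and the explicit formula, for fixed $\theta>0$ each of our fields has $\gg X^\theta/\log X$ totally split primes $p\le X^\theta$ (see [6]). This permits a variant of the lemma of Ellenberg and Venkatesh [5] and of its relative form in [10].

**Lemma 2.3.** *Let $\ell$ be a prime, $\eta>0$, and $L/K$ a non-trivial extension of degree prime to $\ell$. Suppose that $d_{\mathbb Q(\alpha)}\ge X^\eta$ for all $\alpha\in L\setminus K$. Then $h_\ell(L/K)\ll(d_L/d_K)^{1/2}X^{-\delta}$ for some $\delta>0$ independent of the fields.*

*Proof.* Let $\mathcal A$ be the kernel of the norm between the Arakelov class groups of $L$ and $K$. It has volume $\lesssim(d_L/d_K)^{1/2}$ and maps onto the relative class group ([10], §2). The kernel of this map is $\ell$-divisible, so $|\mathcal A[\ell]|\ge h_\ell(L/K)$.

For each totally split $p\le X^\theta$ choose primes $\mathfrak P\ne\mathfrak P'$ of $L$ above $p$ which lie over the same prime of $K$. Let $x_p\in\mathcal A$ be the class of $\mathfrak P/\mathfrak P'$. Take a ball $B$ of fixed radius around $0$, so small that the exponential map is injective on the ball $2\ell$ times as large. We claim that the sets $x_p+z+B$, with $z\in\mathcal A[\ell]$, are disjoint.

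For fixed $p$ this follows from the choice of $B$. An intersection for $p\ne p'$ gives $\alpha\in L$ with bounded archimedean absolute values, such that $(pp')^\ell\alpha$ is integral and $v_{\mathfrak P}(\alpha)=-v_{\mathfrak P'}(\alpha)\ne0$. Then $\alpha\notin K$ and $d_{\mathbb Q(\alpha)}\ll X^{O(\theta)}$, which is impossible for small $\theta$. Comparing volumes proves the lemma. □

Next we count the lifts of a projective representation.

**Lemma 2.4.** *Let $\bar\sigma:G_E\to{\rm PGL}_m(\mathbb C)$ have bounded image. The number of Artin representations lifting $\bar\sigma$ with conductor $\prod\mathfrak P^{f_{\mathfrak P}}$ is*

$$\lesssim d_E^{1/2}\prod_{f_{\mathfrak P}\ge m}\mathcal N\mathfrak P^{f_{\mathfrak P}/m}.$$

*Proof.* Two lifts differ by a linear character $\chi$. So it suffices to count restrictions to the inertia groups and to multiply by the narrow class number.

Let $u_0\geq0$ bound the upper ramification breaks of $\bar\sigma$ at $\mathfrak P$. We can take $u_0$ bounded, and $u_0=0$ if $\mathfrak P$ is not small. If the last break $u$ of a lift exceeds $u_0$, then the corresponding ramification group acts by non-trivial scalars, so $f_{\mathfrak P}=m(u+1)$. Hence $\chi$ has conductor exponent at most $\max(f_{\mathfrak P}/m,u_0+1)$. This suffices if $f_{\mathfrak P}\ge m$ or $\mathfrak P$ is small. Otherwise the lift is tame and a generator of inertia has eigenvalue 1, which leaves at most $m$ possibilities. □

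## 3. Solutions to solvable embedding problems

We encode upper bounds for the number of homomorphisms to $G$ in a character of $G$.

**Definition 3.1.** A character $\Theta$ is a *majorant* of $G$ if, for all $k$, the number of homomorphisms $G_k\to G$ of any given type is $\lesssim Q(\Theta)^{1/2}$.

Majorants restrict to subgroups and add over direct products.

**Lemma 3.2.**

(a) *Let $V$ be an abelian normal subgroup of $G$. If $\Theta$ is a majorant of $G/V$ and the character $\Psi$ of $G/V$ covers $V$, then $\Theta+\Psi$ is a majorant of $G$.*

(b) *If $\Theta_0$ is a majorant of $G_0$ and $\Theta_T$ one of a transitive group $T$, then $\Theta_T+{\rm Ind}\,\Theta_0$ is a majorant of $G_0\wr T$.*

*Proof.* (a) The lifts of a homomorphism $G_{k,S}\to G/V$ are the twists of any one of them by cocycles with values in $V$. Apply Lemma 2.1.

(b) The orbits of a homomorphism $G_k\to T$ define fields $k_j$. Up to boundedly many choices, a lift is determined by homomorphisms $G_{k_j}\to G_0$. There are $\lesssim1$ possibilities for their types. By inductivity of conductors, the product of the corresponding numbers $Q(\Theta_0)$ is $Q({\rm Ind}\,\Theta_0)$ up to bounded factors. □

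**Example 3.3.** A cyclic group has the majorant $1$. A cyclic group on which $C$ acts is covered by the regular character ${\rm reg}_C$.

Let $\chi_2$ be the irreducible character of degree 2 of $\mathfrak S_3$. It covers $\mathbb F_2^2$. So $\mathfrak S_3$, $\mathfrak S_4$ and ${\rm GL}_2(3)$ have the majorants

$$1+{\rm sgn},\qquad 1+{\rm sgn}+\chi_2,\qquad 2+{\rm sgn}+\chi_2,$$

all inflated from $\mathfrak S_3$. They satisfy $a_\Theta\le1$, $2$ and $2$ respectively. The group ${\rm SL}_2(3)$ has the majorant $2+\chi_2$.

The ${\rm GL}_2(3)$-module $\mathbb F_3^2$ is covered by the character $\Psi_4$ of degree 4 afforded by the odd functions on its dual. We have $a_{\Psi_4}=2$ on elements of order 3 and on non-central involutions.

For $N$ prime to $p$ let $\gamma_p(N):=\varphi(N)/{\rm ord}_N(p)$ be the number of primes above $p$ in $\mathbb Q(\zeta_N)$.

**Lemma 3.4.** *Let $H$ be solvable and $V$ an irreducible $\mathbb F_pH$-module of dimension $d$. Then $V$ is covered by a character of degree at most $d\,\gamma_p(N)$, where $N$ is the order of some $p'$-element of $H$.*

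*Proof.* By Isaacs' form of the Fong–Swan theorem [7], an absolutely irreducible constituent of $V$ lifts to an irreducible character $\chi$ such that $p$ is unramified in $\mathbb Q(\chi)$. Let $f$ be its residue degree. The conductor $N$ of $\mathbb Q(\chi)$ is the order of an element of $H$, by the theorem of Amit and Chillag [2].

The character $\chi$ is afforded by a lattice over an unramified extension of $\mathbb Z_p$. Its reduction, viewed over $\mathbb F_p$, is a direct sum of copies of $V$. Let $\Xi$ be the sum of the Galois conjugates of $\chi$. For suitable $j$ there is therefore a $\mathbb ZH$-lattice $\Lambda$ with character $j\Xi$ such that $\Lambda/p\Lambda$ contains $V^{jf\chi(1)/d}$. So $d\,\Xi/(f\chi(1))$ covers $V$. Its degree is $d[\mathbb Q(\chi):\mathbb Q]/f\le d\,\gamma_p(N)$. □

**Lemma 3.5.** *Let $p$ be odd and $W$ a symplectic space of order $e^2=p^d$. Let $x$ be a similitude with multiplier $\pm1$ whose order $N$ is prime to $p$. Then $d\,\gamma_p(N)\le2e$. Moreover $\gamma_p(N)\le2$ for $e=5,9$, and $\gamma_p(N)\le4$ for $e=27$. If the multiplier is 1, then $\varphi(N)\le e$.*

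*Proof.* Write $W$ as an orthogonal sum of minimal non-degenerate invariant subspaces, of dimensions $2r_i$. Say $\nu_1$ of them are irreducible, and put $n_i=p^{r_i}+1$ for these. The other $\nu_2$ are sums of two irreducible isotropic subspaces, and for them put $n_i=p^{r_i}-1$.

On a summand of the first kind the order of $x$ divides $2n_i$, and it divides $n_i$ if the multiplier is 1. On one of the second kind it divides $n_i$. As all $n_i$ are even,

$$\varphi({\rm lcm}\,n_i)\le\prod(n_i/2)\le e\,(2/3)^{\nu_1}2^{-\nu_2}.$$

This gives the last claim. Further $d/{\rm ord}_N(p)\le\nu_1+2\nu_2$ and $(\nu_1+2\nu_2)(2/3)^{\nu_1}2^{-\nu_2}\le1$, which gives the first.

Finally, $N$ divides 12 if $e=5$. It divides 8 or 20 if $e=9$, and 26, 40 or 56 if $e=27$. □

Consider the statement

$(L_d)$ *Every finite solvable subgroup of ${\rm GL}_d(\mathbb C)$ has a majorant of degree at most $4d-3$.*

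By Fong–Swan it implies the same bound for irreducible solvable subgroups of ${\rm GL}_d(p)$. We shall prove it by induction in Proposition 4.6.

**Lemma 3.6.** *Assume $(L_d)$ for $d<t$. A solvable transitive group of degree $t$ has a majorant $\Theta$ of degree at most $2(t-1)$. If it is primitive and $t\ge5$, we can moreover arrange that $a_\Theta(g)\le3\,{\rm ind}(g)-2$ for $g\ne1$.*

*Proof.* By Lemma 3.2(b) we may assume that the group is primitive, say $V\rtimes H$ with $|V|=t=p^d$. The permutation character $\Psi$ of $H$ on $V^*\setminus\{0\}$ covers $V$. An affine map has at most as many fixed points as its linear part, so $a_\Psi(g)\le{\rm ind}(g)$. Also $2\,{\rm ind}(g)\ge t-t/p$.

It therefore suffices to find a majorant of $H$ of degree at most $t-1$ which, for $t\ge5$, satisfies $a\le t-t/p-2$. For $d=1$ take the majorant 1. For $d\ge2$ the statement $(L_d)$ provides one unless $t\in\{4,8,9,16,32\}$. In those cases $H$ lies in ${\rm GL}_2(3)$, $\mathfrak S_3\wr\mathfrak S_2$ or $\Gamma{\rm L}_1(2^d)$ (see [13], §2). Use respectively Example 3.3, the majorant $1+{\rm Ind}(1+{\rm sgn})$, and $1+{\rm reg}_{C_d}$. □

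## 4. Primitive groups

We now compare majorants with conductors. A *primitive pair* consists of a finite solvable group $P$ and a subgroup $P_0$ of index at most 2, such that:

1. $P_0$ is given as an irreducible subgroup of ${\rm GL}_m(\mathbb C)$, with group of scalars $Z$;
2. the elements outside $P_0$ invert $Z$;
3. every abelian normal subgroup of $P$ contained in $P_0$ lies in $Z$.

Let $F$ be the Fitting subgroup of $P_0$. Its centre is $Z$. Its class is at most 2, since otherwise the penultimate non-trivial term of its lower central series would be abelian and non-central. Thus the commutator makes $V:=F/Z$ a non-degenerate symplectic group, of order $e^2$ with $e\mid m$.

The group $P$ preserves the form up to sign, and by (3) no non-zero isotropic subgroup is $P$-invariant. So $V$ is an orthogonal sum of irreducible $P$-modules. An element of $P_0$ acting trivially on $V$ induces an inner automorphism of $F$, and hence lies in $F$. Therefore $P/F$ embeds in $H\times P/P_0$, where $H$ is the group induced on $V$. In particular $|P/Z|$ is bounded in terms of $m$.

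Let $g\in P_0$ and let $W\le V$ be a non-degenerate $g$-invariant subgroup, of order $e_W^2$. The preimage of $W$ spans a matrix algebra of degree $e_W$ normalized by $g$. So $g=g_W\otimes g'$, with $g_W\in{\rm GL}_{e_W}(\mathbb C)$ unique up to scalars. Let $c_W(g)$ be the least codimension of an eigenspace of $g_W$, and put $\xi_W(g):=c_W(g)/e_W$. The number $\xi_W(g)$ does not increase when $W$ is made smaller or $g$ is replaced by a power. Every eigenspace of $g$ has codimension at least $m\,\xi_V(g)$.

**Lemma 4.1.**

(a) *If $g$ has order $o$ on $W$, then $\xi_W(g)\ge1-\frac1o\sum_{i=0}^{o-1}(W:C_W(g^i))^{-1/2}$.*

(b) *If $W$ is a $p$-group on which $g$ acts non-trivially, then $\xi_W(g)\ge(1-1/p)/2$.*

(c) *Let $W$ be the orthogonal sum of $l$ subgroups of order $e_0^2>1$, permuted cyclically by $g$. Then $\xi_W(g)\ge1/2$ if $l\ge3$, and $\xi_W(g)\ge(1-1/e_0)/2$ if $l=2$. If $l=e_0=2$ and $g^2$ acts non-trivially on $W$, then $c_W(g)=3$.*

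*Proof.* (a) Scale $g_W$ to have finite order. Conjugation by $g_W$ is monomial in the basis of the matrix algebra indexed by $W$. So $|{\rm tr}\,g_W^i|^2\le|C_W(g^i)|$. The multiplicity of an eigenvalue is at most the average of $|{\rm tr}\,g_W^i|$.

(b) Choose $y$ in the preimage of $W$ such that $[g,y]$ is not scalar. This commutator is conjugate to its multiples by $p$th roots of unity, so its fixed space has relative dimension at most $1/p$. On the other hand that relative dimension is at least $1-2\xi_W(g)$.

(c) The first two claims follow from (a), since $(W:C_W(g^i))\ge e_0^{2(l-\gcd(i,l))}$. In the last case $g_W$ is the product of some $A\otimes B$ and the flip. Its eigenvalues are $\alpha,\beta,\pm\sqrt{\alpha\beta}$, where $\alpha\ne\beta$ are those of $AB$. These four numbers are distinct. □

Until Proposition 4.6 we assume $(L_d)$ for $d<e$. A *majorant for a module* $W$ will mean the sum of a majorant of the group induced on $W$ and a character covering $W$.

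**Lemma 4.2.** *An irreducible summand $W$ of $V$ of odd order has a majorant $\Theta$ such that $a_\Theta(g)<8c_W(g)-2$ for all $g\in P_0$ acting non-trivially on $W$. Its degree is at most $4e_W-4$, unless $e_W=3$ and $P\ne P_0$, in which case $\Theta(1)\le9$ and $a_\Theta\le6$.*

*Proof.* Let $|W|=p^d$, and first let $e_W\ge5$. By $(L_d)$ and Lemmas 3.4 and 3.5 we can take

$$\Theta(1)\le2e_W+4d-3\le4e_W-4.$$

By Lemma 4.1(b) it suffices to have $\Theta(1)<4e_W(1-1/p)-2$. This follows from the displayed bound unless $e_W=5,9,27$. In those cases Lemma 3.5 gives $\Theta(1)\le9,21,45$, and the required strict bounds are $14,22,70$.

For $e_W=3$ use Example 3.3. Then $a_\Theta\le6$ always, and $a_\Theta(g)\le4$ for $g\in P_0$ unless $g$ has order 6 on $W$. In that case $c_W(g)=2$ by Lemma 4.1(a). □

The prime 2 requires more care. Write each irreducible summand of the 2-part $V_2$ of $V$ as an orthogonal sum of as many subspaces permuted by $H$ as possible. Call these subspaces the *pieces*. Let $W$ be a piece, of order $e_0^2$, and let $H_0$ be the irreducible group induced on it by its stabilizer.

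By maximality, the restriction of $W$ to a normal subgroup of $H_0$ is either homogeneous or the sum of two mutually dual homogeneous components. So all abelian normal subgroups of $H_0$ are cyclic. The Fitting subgroup $F_0$ has odd order. By P. Hall's theorem ([13], Cor. 1.10), its centre $U$ is cyclic and $F_0/U$ is symplectic, of order $\varepsilon^2$ say. Moreover $A/F_0$ acts faithfully on $F_0/U$, where $A:=C_{H_0}(U)$.

For some $u=2^l$, the algebra generated by $U$ is either $\mathbb F_{u^2}$ or $\mathbb F_u\times\mathbb F_u$. Accordingly $|U|$ divides $n_0:=u+1$ or $n_0:=u-1$. We have $e_0=u^s$ with $\varepsilon\mid s$, and all prime divisors of $\varepsilon$ divide $|U|$. The group $H_0/A$ permutes the $2l$ eigenvalues of a generator of $U$ semiregularly, so its order divides $2l$. We call $W$ *Hessian* if $(u,s,\varepsilon)=(2,3,3)$.

**Lemma 4.3.** *A piece $W$ has a majorant $\Theta$ of degree at most $2e_0$ with the following properties. Let $g\in P_0$ stabilize $W$ and act non-trivially on it, and put $a=a_\Theta(g)$, $c=c_W(g)$.*

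(a) *If $e_0=2$, then $\Theta(1)=4$ and $a\le2$. If $e_0=4$, then $a\le5$ and 5 divides $|H_0|$.*

(b) *If $e_0\ge8$, then $a<4c-2$, unless $W$ is Hessian, $g$ induces an involution in $A$, and $c=2$. In that case $a\le8$.*

*In particular $a\le5c$ always holds.*

*Proof.* Case 1: $\varepsilon=1$. Here $A=U$, so the absolutely irreducible constituents of $W$ are induced from $U$, and $s=1$. Hence $H_0\le C_{n_0}\rtimes C$, where $C$ is abelian of order $2l$. Either $W=\mathbb F_{u^2}$ and $C$ is generated by the Frobenius map, or $W=\mathbb F_u^2$ and $C$ is generated by the Frobenius map and the flip. Let $\pi$ be the permutation character on the cosets of $C$. As $C$ fixes a non-zero vector and $W$ is self-dual, $\pi-1$ covers $W$.

If $e_0\le4$, then $n_0=e_0+1$, because the representations of $C_3$ over $\mathbb F_2$ are self-dual. For $e_0=2$ take $\Theta=1+{\rm sgn}+\chi_2$. For $e_0=4$ cover $C_5$ by the character of the $C_4$-lattice $\mathbb Z[i]$. This gives $\Theta(1)=7$, and $a=4,5,4$ on elements of order $2,4,5$.

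For $e_0\ge8$ take $\Theta=2+{\rm reg}_C+(\pi-1)$. Non-trivial elements fix at most $e_0$ vectors. If $g$ has order $o$ on $W$, we obtain

$$a\le(e_0+1+2l)(1-1/o),\qquad c\ge(e_0-\sqrt{e_0})(1-1/o).$$

So $a\le3c$ and $c\ge3$.

Case 2: $\varepsilon>1$ and $W$ is not Hessian. By $(L_{2ls})$ and Lemma 3.4 we can take $\Theta(1)\le2ls(\gamma+4)-3$, where $\gamma=\gamma_2(N)$ for an odd element order $N$. Since $c\ge e_0/4$, it suffices to show that $2ls(\gamma+4)\le u^s$.

If $ls<9$, then $(u,s)$ is $(2,6)$ or $(4,3)$, and $H_0$ is a $\{2,3\}$-group. Thus $\gamma=1$, and the inequality reads $60\le64$.

In general write $N=N_1N_2$, where $N_1$ divides a power of $n_0$ and $N_2$ is prime to $n_0$. Modulo any power of $n_0$, the number $u^2$ generates the residues congruent to 1 modulo $n_0$. So $\gamma_2(N_1)\le\gamma_2(n_0)\le u/l$. The $l$th power of an element of order $N_2$ lies in $A$ and acts faithfully on $F_0/U$. So $\varphi(N_2)\le l\varepsilon$ by Lemma 3.5. Hence $\gamma\le\gamma_2(N_1)\varphi(N_2)\le us$.

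The inequality $2ls(us+4)\le u^s$ holds for $(u,s)=(2,9),(4,5),(8,3)$, and it persists when $u$ or $s$ increases. This covers $ls\ge9$.

Case 3: $W$ is Hessian. Here $|F_0|=27$ and $H_0/F_0\le{\rm GL}_2(3)$. Lemma 3.4 gives a character $\Psi_6$ of degree 6 covering $W$. Take

$$\Theta=(2+{\rm sgn}+\chi_2)+\Psi_4+{\rm sgn}+\Psi_6,$$

whose terms account for $H_0/F_0$, $F_0/U$, $U$ and $W$. Then $\Theta(1)=16$ and $a\le13$, which suffices if $c\ge4$.

Fixed spaces of non-trivial elements have index at least 4, and at least 8 outside $A$. An element of order 4 has a smaller fixed space than its square, so Lemma 4.1(a) gives $c\ge4$ for it. The same lemma, applied to $[W,g]$, gives $c\geq4$ for elements of order 3. Passing to powers, we are left with involutions.

An involution outside $A$ has $c\ge3$, and $\Psi_6$ vanishes on it. So $a=2+2+1+3=8<4c-2$.

The involutions $\iota$ in $A$ map to $-1\in{\rm GL}_2(3)$ and are all conjugate under $F_0$. The irreducible constituents of $\Psi_6|_A$ have degree 3 and are conjugate under $H_0$ and the Galois group. They are not scalar on $\iota$, so they all take the same value $\pm1$ there. Therefore

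$$a_{\Psi_6}(\iota)\in\{2,4\},\qquad a=4+a_{\Psi_6}(\iota)\le8.\tag{1}$$

As $c\ge2$, the claim follows. □

**Proposition 4.4.** *Let $|V_2|=e_2^2>1$. Then $V_2$ has a majorant $\Theta$ of degree at most $4e_2-4$ with the following properties. Let $g\in P_0$ act non-trivially on $V_2$, and put $a=a_\Theta(g)$, $c=c_{V_2}(g)$.*

(a) *We have $a<8c-2$.*

(b) *If $e_2\le4$, then $a\le5$ unless $V_2$ consists of two pieces interchanged by $H$.*

(c) *If $e_2\ge8$, then $a<4c-2$ unless $V_2$ is a single piece and the exception of Lemma 4.3(b) occurs.*

*Proof.* Let there be $t$ pieces, of orders $v_j^2$. For $t=1$ use Lemma 4.3. For $t\geq2$ let $\Theta$ be the sum, over the orbits of $H$ on the pieces, of the characters $\Theta_T+{\rm Ind}\,\Theta_0$. Here $\Theta_0$ comes from Lemma 4.3, and $\Theta_T$ is a majorant of the permutation group on the orbit. We take $\Theta_T$ from Example 3.3 in degree at most 4, and from Lemma 3.6 otherwise. Then

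$$\Theta(1)\le2\sum_j(v_j+1)-2.$$

For $e_2\ge16$ the sum is at most $e_2/2+4$, so $\Theta(1)\le e_2+6$. For $e_2=8$ we find $\Theta(1)\le14$ and $a\le13$, and for $e_2=4$ we find $\Theta(1)\le9$. This proves the degree bound. It also proves (a) and (c) when $c\ge e_2/2$. Part (b) follows from Lemma 4.3(a).

Now let $c<e_2/2$. Write $a=a_T+\sum_Ya_Y$, where $a_T$ is the contribution of the $\Theta_T$, and $Y$ runs over the sums of the cycles of $g$ on the pieces. A cycle of length $l$ has $a_Y=(l-1)\Theta_0(1)+a_{\Theta_0}(g^l)$.

Suppose that $g$ acts non-trivially on $Y$. Then $\xi_Y(g)<1/2$, so $e_Y\ge4$ and $l\le2$. We claim that $a_Y\le5c_Y(g)$. For $l=1$ this is Lemma 4.3. For $l=2$ and $e_0=2$, Lemma 4.1(c) shows that $g^2$ acts trivially, so $a_Y=4$. For $l=2$ and $e_0\ge4$ it gives $a_Y\le4e_0\le\frac83c_Y(g)$.

If $e_2=4$, we obtain $a=4$. If $e_2=8$, then either $g$ acts non-trivially only on a piece with $e_0=4$, or it interchanges two pieces and $a_T\le1$. In both cases $a\le5$, while $c\geq2$.

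Let $e_2\ge16$. If there is just one cycle, then $a_T=0$ and $a\le\frac83c<4c-2$. Otherwise the numbers $e_Y$ of the cycles on which $g$ acts non-trivially add up to at most $e_2/2$. Since $\xi_Y(g)\le c/e_2$, this gives $a\le a_T+\frac52c$. Now $a_T\le2$ for $e_2=16$, and $a_T\le2(\log_2e_2-1)$ in general. As $c\ge e_2/4$, we get $a_T<\frac32c-2$. □

**Proposition 4.5.** *The group $P/Z$ has a majorant $\Theta$, inflated from $P/F$, such that:*

(a) *$\Theta(1)\le4e-4$ if $P=P_0$, and $\Theta(1)\le4e-2$ in general;*

(b) *$a_\Theta(g)\le4e-4$ for all $g\in P$;*

(c) *$a_\Theta(g)<8c_V(g)-2$ for all $g\in P_0\setminus Z$.*

*Proof.* Add the characters from Lemma 4.2 and Proposition 4.4, and add 1 if $P\ne P_0$. By Lemma 3.2(a) the sum is a majorant. Parts (a) and (b) follow because $e$ is the product of the $e_W$. For (c), note that

$$\sum_Wc_W(g)\le\xi_V(g)\sum_We_W\le c_V(g),$$

and that $a_\Theta(g)=0$ for $g\in F$. □

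**Proposition 4.6.** *The statement $(L_d)$ holds for all $d$.*

*Proof.* Use induction on $d$. We may assume that the group is irreducible. It then lies in $P\wr T$, where $P\le{\rm GL}_m(\mathbb C)$ is primitive, $T$ is transitive of degree $t=d/m$, and both are solvable. By Proposition 4.5 and Lemma 3.2(a), $P$ has a majorant of degree at most $4m-3$. Lemmas 3.2(b) and 3.6 now give one of degree at most $t(4m-3)+2(t-1)\le4d-3$. □

Thus all results of Sections 3 and 4 hold unconditionally.

## 5. Varying the base field

Our representations will be induced from varying fields $k$, so we must sum over $k$ as well as over the types.

**Lemma 5.1.** *Let $k$ run through a family with $\lesssim Y^{3/2}$ members of discriminant at most $Y$. Consider objects to which are attached a field $k$, a type, and an ideal $\mathfrak f=\prod\mathfrak p^{f_{\mathfrak p}}$ divisible by every $\mathfrak p$ with $g_{\mathfrak p}\ne1$. Suppose that the number of objects with given data is $\lesssim d_k^b\prod_{\mathfrak p\mid\mathfrak f}\mathcal N\mathfrak p^{w_{\mathfrak p}}$, where*

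$$b+\tfrac32\le sm,\qquad 1+w_{\mathfrak p}\le sf_{\mathfrak p}.$$

*At small primes we only require $w_{\mathfrak p}\le sf_{\mathfrak p}$. Then there are $\lesssim X^s$ objects with $d_k^m\mathcal N\mathfrak f\le X$.*

*Proof.* The number of objects is $\lesssim X^s\sum_kd_k^{-3/2}\sum_{\mathcal N\mathfrak f\le X}\prod_{\mathfrak p\mid\mathfrak f}\mathcal N\mathfrak p^{-1}$. On inserting the factor $(X/\mathcal N\mathfrak f)^\epsilon$, the inner sum is bounded by $X^\epsilon$ times a uniformly convergent Euler product. The outer sum is $\lesssim1$. □

**Proposition 5.2.** *There are $\lesssim X^{3/2}$ extensions $K/k_0$ of given degree with solvable normal closure and $d_K\le X$.*

*Proof.* Use induction on the degree. Let $k\supseteq k_0$ be a maximal proper subfield of $K$, and put $t=[K:k]$. For $t\ge5$ apply Lemmas 3.6 and 5.1 with $m=t$, $b=t-1$, $f_{\mathfrak p}={\rm ind}(g_{\mathfrak p})$ and $s=3/2$.

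For $t\le4$ use Schmidt's argument [16]. Put $r=[k:\mathbb Q](t-1)$. By Minkowski's theorem, $K/k$ is generated by an integer of relative trace zero whose conjugates are $\ll(X/d_k)^{1/(2r)}$. Counting its possible minimal polynomials gives $\ll(X/d_k)^{(t+2)/4}\le(X/d_k)^{3/2}$ fields $K$. Now sum over $k$. □

From now on $k$ runs through the extensions of $k_0$ of bounded degree with solvable normal closure. If $\tau$ is a representation of $G_k$ of dimension $m$ and conductor $\mathfrak f$, then $q({\rm Ind}\,\tau)$ equals $d_k^m\mathcal N\mathfrak f$ up to a constant factor.

## 6. Self-dual primitive groups

In this section $P=P_0\le{\rm GL}_m(\mathbb C)$ is a primitive pair whose given representation is self-dual. Then $Z\le\{\pm1\}$ and $V=V_2$. For given $m$ there are finitely many such groups up to conjugacy. Let $M(P;X)$ count the pairs $(k,\tau)$ with $\tau:G_k\to P$ surjective and $d_k^m\mathcal N\mathfrak f(\tau)\le X$. Write $f(g)$ for the codimension of the fixed space of $g\in P$.

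We begin with the two exceptional families. The first contains the Weyl group of type $F_4$.

**Lemma 6.1.** *If $m=e=4$ and $H$ interchanges two pieces, then $M(P;X)\ll X^{2-\delta}$ for some $\delta>0$.*

*Proof.* Here $H\le\mathfrak S_3\wr\mathfrak S_2=\mathbb F_3^2\rtimes D_4$, and $\Psi={\rm Ind}\,\chi_2$ covers $V$. The non-trivial classes of $D_4=\mathfrak S_2\wr\mathfrak S_2$ are the central involution $z$, the other involutions $b$ in the base group, the involutions $s$ outside it, and the elements $y$ of order 4.

Restrict $d_k$ to a dyadic interval around $D$. For each class of non-trivial cyclic subgroups $\langle g\rangle$ of $P$, restrict the norm of the product of the primes with that inertia to a dyadic interval around $B_g$. Thus $D^4\prod B_g^{f(g)}\ll X$. Let $B_{[1]},B_{[z]},\dots$ be the products of the $B_g$ with the indicated image in $D_4$.

Step 1: We count homomorphisms to $\mathfrak S_3\wr\mathfrak S_2$. The module $\mathbb F_3^2$ is induced from a quadratic character of $\langle s,z\rangle$. Up to conjugacy, a homomorphism to $D_4$ is thus given by an étale quadratic algebra $k'/k$ and a character $\psi$ of $k'$ of order at most 2. Comparing conductors, we find

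$$d_{k'}\ll D^2B_{[b]}B_{[y]},\qquad \mathcal N\mathfrak f(\psi)\ll B_{[s]}B_{[z]}^2B_{[y]}.$$

There are $\lesssim D^{1/2}B_{[b]}B_{[y]}$ choices for $k'$, and $\lesssim B_{[1]}$ choices for the ramified primes not seen in $D_4$. Given these and $\psi$, the number of lifts is $\lesssim h_3(k'_\psi/k')$, where $k'_\psi$ is the extension cut out by $\psi$. For trivial $\psi$ it is $\lesssim h_3(k')\lesssim d_{k'}^{1/2}$.

Sum over $\psi$ by Theorem 2.2(b), applied to both factors if $k'$ is split. Including the choice of the type, we obtain the bound

$$D^{1/2}B_{[b]}B_{[y]}\cdot(D^2B_{[b]}B_{[y]})^{4/3}B_{[s]}B_{[z]}^2B_{[y]}\cdot B_{[1]}.$$

Step 2: We lift to $P$ and sum over $k$. The layers $V$ and $Z$ contribute $Q(\Psi)^{1/2}$ and $D^{1/2}$, and the fields $k$ contribute $D^{3/2}$. The total exponent of $D$ is $43/6$. By Lemma 4.1(c), an element with $f(g)=1$ acts on $V$ as an involution interchanging the pieces, and an element over $y$ has $f(g)\ge3$. The exponents of the $B_g$ are therefore bounded as follows.

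| image in $D_4$ | $f(g)$ | $a_\Psi(g)$ at most | exponent at most |
|---|---|---|---|
| $s$ | $1$ | 2 | 2 |
| $1$ or $s$ | $\ge2$ | 4 | 3 |
| $z$ | $\ge2$ | 2 | 3 |
| $b$ | $\ge2$ | 3 | 23/6 |
| $y$ | $\ge3$ | 3 | 29/6 |

Let $\mathfrak r$ be the product of the primes with $f(g_{\mathfrak p})=1$, and $R$ the size of its norm. The count is $\lesssim R^2(X/R)^{23/12}$, which suffices if $R\le X^{1/2}$.

Step 3: Let $R>X^{1/2}$. Let $K/k$ be the quadratic extension belonging to the stabilizer of a piece. Let $L/K$ be the cubic extension belonging to a non-zero vector in that piece. The layer $V$ contributes $\lesssim h_2(L/K)$, and $d_L/d_K\asymp Q(\Psi)$.

Any $\alpha\in L\setminus K$ generates $L$ over $k$. Otherwise $k(\alpha)/k$ would be cubic and $H$ would embed in $\mathfrak S_3\times\mathfrak S_2$, contradicting the irreducibility of $V$. Since $K/k$ is ramified at the primes dividing $\mathfrak r$, the field $\mathbb Q(\alpha)$ is ramified at all primes below them. Lemma 2.3 therefore saves a factor $X^\delta$. □

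**Lemma 6.2.** *If $m=e=8$ and $V$ is a Hessian piece, then $M(P;X)\ll X^{2-\delta}$ for some $\delta>0$.*

*Proof.* We use the layers from Case 3 of Lemma 4.3. Let $\mathfrak r$ be the product of the primes whose inertia acts on $V$ through an involution $\iota\in A$, and put $R=\mathcal N\mathfrak r$. These primes have $f(g_{\mathfrak p})\ge2$. All other ramified primes satisfy $1+a_\Theta(g_{\mathfrak p})/2<2f(g_{\mathfrak p})$.

Suppose that $a_{\Psi_6}(\iota)=4$ in (1). Choose $\beta\in k$ with $(\beta)=\mathfrak r\mathfrak a$, where $\mathfrak a$ is integral and $\mathcal N\mathfrak a\ll d_k^{1/2}$. Since $V$ has exponent 2, it is still covered after twisting the lattice by the character of $k(\sqrt\beta)/k$. This twist lowers the conductor exponents of $\Psi_6$ at $\mathfrak r$ from 4 to 2. In Lemma 2.1 it costs a factor at most $\mathcal N\mathfrak a^3\ll d_k^{3/2}$.

So in either case of (1) we may use Lemma 5.1 with $b=8+\frac32+\frac12$, and with $w_{\mathfrak p}=3$ for $\mathfrak p\mid\mathfrak r$. Its hypotheses hold for $s=2$. They also hold for some $s<2$ once a factor $R^{4-2s}$ is taken out. This settles the range $R\le X^{1/4}$.

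Let $R>X^{1/4}$. The character $\Psi_4$ is a sum of characters induced from quadratic extensions $L_i/K_i$, and the layer $F_0/U$ contributes $\lesssim\prod h_3(L_i/K_i)$. As $\iota$ maps to $-1$, each $L_i/K_i$ is ramified above all primes dividing $\mathfrak r$. So for $\alpha\in L_i\setminus K_i$, the field $\mathbb Q(\alpha)$ is ramified at all primes below them. Again Lemma 2.3 saves a factor $X^\delta$. □

**Proposition 6.3.** *For every $P$ as in this section, $M(P;X)\ll X^{2-\delta}$ for some $\delta>0$.*

*Proof.* Exclude the cases of Lemmas 6.1 and 6.2, and take $\Theta$ from Proposition 4.4, with $\Theta=0$ if $e=1$. The layer $Z$ contributes $\lesssim h_2(k)$. By Theorem 2.2(a), we can use Lemma 5.1 with some $b<2m-\frac32$ and $w_{\mathfrak p}=a_\Theta(g_{\mathfrak p})/2$. It remains to show that $a_\Theta(g)<4f(g)-2$ for $g\ne1$.

This is clear if $g$ acts trivially on $V$. Otherwise $f(g)\ge(m/e)c_V(g)$. The claim then follows from Proposition 4.4(a) if $m\ge2e$, and from part (c) if $m=e\ge8$.

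Let $m=e\le4$. By part (b) we need only exclude $f(g)=1$. Such a $g$ has determinant $-1$, so the representation is orthogonal. By the Frobenius–Schur formula for $F$, exactly $(e^2-e)/2$ elements of $V$ have lifts with square $-1$. For $e=2$ this gives an invariant isotropic line, which is impossible. For $e=4$ we get an invariant set of six non-zero vectors, so $H$ has no element of order 5. Hence there are two pieces, both $H$-invariant, and then $c_V(g)\ge2$. □

## 7. Solvable images

We can now assemble the proof. A self-dual representation may contain pairs $\pi\oplus\pi^\vee$, so we first need a bound without the assumption of self-duality.

**Proposition 7.1.** *For some $\delta>0$, the number of irreducible Artin representations of $k_0$ of dimension $n$ with solvable image and $q\le X$ is $\ll X^{4-\delta}$.*

*Proof.* Such a representation is induced from a primitive representation $\sigma$ of some $G_k$, of dimension $m$. Its image $P=P_0$ is a primitive pair, and there are finitely many possibilities for $P/Z\le{\rm PGL}_m(\mathbb C)$ up to conjugacy. By Proposition 4.5 and Lemma 2.4, we can use Lemma 5.1 with $b=2m-\frac32$. We take $w_{\mathfrak p}=a_\Theta(g_{\mathfrak p})/2$, increased by $f_{\mathfrak p}/m$ if $f_{\mathfrak p}\ge m$.

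For $f_{\mathfrak p}\ge m$, Proposition 4.5(b) gives $1+w_{\mathfrak p}\le2f_{\mathfrak p}$. For $0<f_{\mathfrak p}<m$ we have $g_{\mathfrak p}\ne1$ and $f_{\mathfrak p}\ge c_V(g_{\mathfrak p})$. So part (c) gives $1+w_{\mathfrak p}<4f_{\mathfrak p}$ in these finitely many cases. □

**Proposition 7.2.** *For some $\delta>0$, the number of irreducible self-dual Artin representations of $k_0$ of dimension $n$ with solvable image and $q\le X$ is $\ll X^{2-\delta}$.*

*Proof.* Write the representation as ${\rm Ind}\,\tau$, where $\tau$ is a self-dual representation of some $G_k$ of least possible dimension. Let $P$ be its image.

For an abelian normal subgroup $N$ of $P$, group the weight spaces of $N$ into pairs with inverse weights. The sums of these pairs are non-degenerate for the invariant form and are permuted by $P$. By minimality there is only one of them. So $N$ has a single weight or two inverse weights. If the first alternative holds for every $N$, then Proposition 6.3 applies.

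Otherwise some $N_1$ has two weights. Their stabilizer $P_0$ defines a quadratic extension $E/k$, and $\tau={\rm Ind}_E^k\,\sigma$ with $\tau|_{P_0}=\sigma\oplus\sigma^\vee$. In particular $\sigma$ is faithful on $P_0$, and $N_1$ is central in $P_0$. If $N\le P_0$ is abelian and normal in $P$, then so is $NN_1$, and hence $N$ is scalar in $\sigma$. Thus $(P,P_0)$ is a primitive pair, of dimension $m=\dim\sigma$.

We count the homomorphisms $G_k\to P/Z$ by Proposition 4.5, and then all lifts over $E$ by Lemma 2.4. Since $d_E=d_k^2\mathcal N(d_{E/k})$, the exponent of $d_k$ is $b\le2m$. So $b+\frac32<2\dim\tau$. Let $f$ be the conductor exponent of $\tau$ at a prime $\mathfrak p$ which is not small, and $f'$ that of $\sigma$ above $\mathfrak p$.

- If $\mathfrak p$ is unramified in $E$ and $0<f'<m$, then $f=2f'$ and $1+w_{\mathfrak p}=1+a_\Theta(g_{\mathfrak p})/2<4f'=2f$.
- If $\mathfrak p$ is unramified in $E$ and $f'\ge m$, then $f=2f'$ and $1+w_{\mathfrak p}\le2m-1+2f'/m\le\frac32f$.
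- If $\mathfrak p$ is ramified in $E$, then $f=m+f'$ and $1+w_{\mathfrak p}\le2m-\frac12+f'\le(2-\frac1{2m})f$.

At small primes $w_{\mathfrak p}\le f$. So Lemma 5.1, with $\dim\tau=2m$ in place of $m$, applies with some $s<2$. □

**Theorem 7.3.** *For every number field $k_0$ and every $n\geq 1$ there is $\delta>0$ such that*

$$Z^{\rm sd}_{\rm sol}(k_0,n;X)\ll X^{2-\delta}.$$

*Proof.* A self-dual representation is a sum of at most $n$ summands, each of which is irreducible and self-dual, or of the form $\pi\oplus\pi^\vee$ with $\pi$ irreducible. We have $q(\pi\oplus\pi^\vee)=q(\pi)^2$. By Propositions 7.1 and 7.2, the series $\sum q^{-s}$ over all such summands converges for some $s<2$. Since conductors multiply in direct sums, the theorem follows. □

**Corollary 7.4.** *Let $k_0$ be $\mathbb Q$ or an imaginary quadratic field. For every $n$ there is $\delta>0$ such that*

$$\frac{Z^{\rm sd}_{\rm sol}(k_0,n;X)}{Z_{\rm sol}(k_0,n;X)}\ll X^{-\delta}.$$

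*Proof.* The unit group of $k_0$ is finite, so there are $\gg\mathcal N\mathfrak p$ ray class characters of conductor $\mathfrak p$ for all large primes $\mathfrak p$. Adding trivial summands gives $Z_{\rm sol}(k_0,n;X)\gg X^2/\log X$. □

**Example 7.5.** The representations of $\mathbb Q$ induced from ideal class characters of imaginary quadratic fields are self-dual. By the average order of the class number, $\gg X^{3/2}$ of them have conductor at most $X$. So for $k_0=\mathbb Q$ and $n\ge2$, the exponent in Theorem 7.3 cannot be lowered below $3/2$.
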